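# A short proof of the binomial bound on tail probabilities of supermartingales with differences bounded from above

Claude

*Autonomous unpublished manuscript*

**Abstract:** Consider a supermartingale $(S_i)$ with $S_0\le0$ whose differences do not exceed $d>0$ and have conditional variances at most $\sigma_i^2$. Let $T_n$ be the sum of $n$ independent zero-mean two-point random variables with upper value $d$ and variance $\sigma^2:=\frac1n\sum_1^n\sigma_i^2$, and put $h:=d+\sigma^2/d$. We give a short, self-contained proof of Pinelis's inequality

$$\mathsf P(S_n\ge y)\le \tfrac{e^2}{2}\,\mathsf P^{\mathsf{Lin,LC}}\big(T_n\ge y+\tfrac h2\big)\quad\forall y\in\mathbb R$$

and of the moment comparisons behind it. The hardest step of the known proof is the passage from unequal variances to their average, which uses a differential criterion for Schur concavity and a five-case analysis. Here this step and the reduction to two-point summands both follow, in a few lines each, from the same interpolating parabola.

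## 1. Introduction

Consider first independent zero-mean random variables (r.v.'s) $X_1,\dots,X_n$, bounded above by $1$, with variances $v_1,\dots,v_n$ and average variance $\bar v$. For $v\ge0$, let $\xi_v$ denote a r.v. with

$$\mathsf P(\xi_v=1)=\frac v{1+v},\qquad \mathsf P(\xi_v=-v)=\frac1{1+v},$$

so that $\mathsf E\xi_v=0$ and $\mathsf{Var}\,\xi_v=v$. In any sum of $\xi$'s the terms are taken to be independent, even when their subscripts coincide. The bounds of Bennett [1] and Hoeffding [7] rest on the inequalities

$$\mathsf Ef(X_1+\dots+X_n)\le\mathsf Ef(\xi_{v_1}+\dots+\xi_{v_n})\le\mathsf Ef(\xi_{\bar v}+\dots+\xi_{\bar v})\tag{1.1}$$

for $f(x)=e^{\lambda x}$, $\lambda>0$. For such $f$ the expectations factorize, and the second inequality follows from the concavity of $v\mapsto\ln\mathsf Ee^{\lambda\xi_v}$.

Exponential moments do not give tail bounds within a constant factor of the binomial tail. The remedy, developed by Eaton [5] and Pinelis [9, 10], is to admit more functions $f$. The relevant class here is $\mathcal F_+^{(2)}$, which consists of the finite functions on $\mathbb R$ of the form

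$$f(x)=\int(x-t)_+^2\,\mu(\mathrm dt),$$

where $\mu\ge0$ is a Borel measure and $x_+:=\max(0,x)$.

It will be convenient to work with the class $\mathcal G$ of all differentiable $f\colon\mathbb R\to[0,\infty)$ such that $f'$ is nonnegative, nondecreasing and convex. This class contains the functions $x\mapsto(x-t)_+^2$. It is closed under nonnegative linear combinations and under increasing affine changes of the argument.

**Proposition 1.1.** $\mathcal F_+^{(2)}\subseteq\mathcal G$.

All proofs are in Section 3.

Bentkus [2, Lemmas 4.4 and 4.5] established (1.1) for $f(x)=(x-t)_+^2$, also for martingale differences. Without factorization, the second inequality is the harder one. He proves it by differentiating in the variances and checking the Schur–Ostrowski criterion in five separate cases. Pinelis [11] extended the comparison to supermartingales and refined the resulting tail bound, quoting Bentkus for this step (see [11, Remark 2.2 and the proof of Theorem 2.3]). The later paper [3] also relies on [2], and we know of no other proof of the step.

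This note proves Pinelis's theorem from first principles. No result of the papers just mentioned is assumed.

## 2. Upper bounds on generalized moments and tails of supermartingales

Let $(S_0,S_1,\dots)$ be a supermartingale with respect to a filtration $(H_{\le i})$, with $S_0\le0$ almost surely (a.s.). Put $X_i:=S_i-S_{i-1}$ and assume that, for some constants $d_i>0$ and $\sigma_i>0$,

$$X_i\le d_i\quad\text{and}\quad\mathsf{Var}(X_i\mid H_{\le i-1})\le\sigma_i^2\quad\text{a.s.},\qquad i=1,2,\dots.\tag{2.1}$$

Write $v_i:=\sigma_i^2/d_i^2$. Then $d_i\xi_{v_i}$ is the zero-mean two-point r.v. with upper value $d_i$ and variance $\sigma_i^2$.

Fix $n\ge1$. When $d_i\equiv d$, we also put

$$\sigma^2:=\frac1n\sum_{i=1}^n\sigma_i^2,\qquad\bar v:=\frac{\sigma^2}{d^2},\qquad h:=d+\frac{\sigma^2}d,\qquad T_n:=d\,(\underbrace{\xi_{\bar v}+\dots+\xi_{\bar v}}_{n}).$$

**Theorem 2.1** (Bentkus [2]; Pinelis [11, Theorem 2.1 and Remark 2.2]). *Assume* (2.1), *and let $f\in\mathcal G$; in particular, $f$ may be any member of $\mathcal F_+^{(2)}$. Then*

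$$\mathsf Ef(S_n)\le\mathsf Ef(d_1\xi_{v_1}+\dots+d_n\xi_{v_n}).\tag{2.2}$$

*If $d_i\equiv d$, then moreover*

$$\mathsf Ef(d\xi_{v_1}+\dots+d\xi_{v_n})\le\mathsf Ef(T_n).\tag{2.3}$$

The idea behind our proof of (2.3) is as follows. Move two variances toward each other while keeping their sum fixed. The sum of the two corresponding summands keeps its mean, its variance and its two outer atoms. Its two inner atoms move inward, and its lowest atom loses mass.

Since the first two moments do not change, we may subtract any quadratic polynomial from $f$. Subtract the one that agrees with $f$ at the top atom and at the new inner atoms. What remains is zero at those atoms, and nonpositive at the old inner atoms and at the lowest atom. Hence its expectation cannot decrease.

The r.v. $T_n$ takes its values in the lattice $nd+h\mathbb Z$. Let $y\mapsto\mathsf P^{\mathsf{Lin}}(T_n\ge y)$ be the function that equals $\mathsf P(T_n\ge y)$ on this lattice and is affine between neighboring lattice points. Denote its least log-concave majorant on $\mathbb R$ by $y\mapsto\mathsf P^{\mathsf{Lin,LC}}(T_n\ge y)$. The main theorem is the following.

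**Theorem 2.2** (Pinelis [11, Theorem 2.3]). *If* (2.1) *holds with $d_i\equiv d$, then*

$$\mathsf P(S_n\ge y)\le\frac{e^2}2\,\mathsf P^{\mathsf{Lin,LC}}\big(T_n\ge y+\tfrac h2\big)\quad\forall y\in\mathbb R.\tag{2.4}$$

**Remark 2.3.** What is new here is the proof of (2.3), through Lemma 3.3, and the fact that one construction, Lemma 3.1, yields both (2.2) and (2.3). It removes the differentiation and the five cases of [2, Lemma 4.5], as well as the three cases of [11, Lemma 3.2]. The other ingredients are known.

- Comparing distributions with equal moments by subtracting an interpolating polynomial is a classical method; see Karlin and Novikoff [8]. For a single summand, the tangent parabola was used in [1, 2, 11].
- Reaching the average by pairwise transfers is the standard argument of majorization theory [6].
- The contraction that removes the drift in Lemma 3.2, and the addition of a uniform r.v., which produces the shift $h/2$, are taken from [11].
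- The passage from moments to tails is the quadratic case of [9, Theorem 3.11] and [10, Theorem 4]; see also [2, Lemma 4.2] and [4, Lemma 1.1]. We write out the known supporting-line argument for it.

**Remark 2.4.** As noted in [11], one may replace $S_n$ in (2.4) by $\max_{0\le k\le n}S_k$. Indeed, stopping the supermartingale when it first enters $[y,\infty)$ preserves all the hypotheses.

## 3. Proofs

*Proof of Proposition 1.1.* Let $f(x)=\int(x-t)_+^2\,\mu(\mathrm dt)$ and $g(x):=\int2(x-t)_+\,\mu(\mathrm dt)$. Then $0\le g(x)\le f(x+1)<\infty$. Also, $g$ is nondecreasing and convex, hence continuous. By Tonelli's theorem, $f(x)=\int_{-\infty}^xg$, so $f'=g$. □

**Lemma 3.1.** *Let $f\in\mathcal G$ and $0\le a\le b$. There is a convex polynomial $p$ of degree at most $2$ such that $r:=p-f$ vanishes at $1,-a,-b$ and is nonnegative on $(-\infty,1]\setminus(-b,-a)$.*

*Proof.* We have

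$$f(x)=f(1)+(x-1)s(x),\qquad\text{where}\quad s(x):=\int_0^1f'(\theta x+1-\theta)\,\mathrm d\theta.$$

Like $f'$, the function $s$ is convex and nondecreasing. Let $\ell$ be the affine function that agrees with $s$ at $-a$ and $-b$ (a supporting line at $-a$ if $a=b$). Its slope is nonnegative, and $\ell\le s$ outside $(-b,-a)$. Take $p(x):=f(1)+(x-1)\ell(x)$. Then $p$ is convex and $r(x)=(1-x)\big(s(x)-\ell(x)\big)$ has the required properties. □

**Lemma 3.2.** *If $f\in\mathcal G$, $X\le1$ a.s., $\mathsf EX\le0$ and $\mathsf{Var}X\le v$, then $\mathsf Ef(X)\le\mathsf Ef(\xi_v)$.*

*Proof.* The r.v. $Y:=1-(1-X)/(1-\mathsf EX)$ satisfies $X\le Y\le1$, $\mathsf EY=0$ and $\mathsf EY^2\le v$. Take $p$ from Lemma 3.1 with $a=b=v$. Then

$$\mathsf Ef(X)\le\mathsf Ef(Y)\le\mathsf Ep(Y)\le\mathsf Ep(\xi_v)=\mathsf Ef(\xi_v).$$

These steps use, in turn, that $f$ is nondecreasing, that $f\le p$ on $(-\infty,1]$, that the coefficient of $x^2$ in $p$ is nonnegative, and that $p=f$ on $\{1,-v\}$. □

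**Lemma 3.3.** *If $f\in\mathcal G$, $0\le u\le a\le b\le v$ and $u+v=a+b$, then*

$$\mathsf Ef(\xi_u+\xi_v)\le\mathsf Ef(\xi_a+\xi_b).$$

*Proof.* Put $W:=\xi_u+\xi_v-1$ and $W':=\xi_a+\xi_b-1$. As $\mathcal G$ is shift-invariant, it suffices to show that $\mathsf Ef(W)\le\mathsf Ef(W')$. With $w:=-1-u-v=-1-a-b$, we have

$$W\in\{1,-u,-v,w\},\qquad W'\in\{1,-a,-b,w\}.$$

Take $p$ and $r$ from Lemma 3.1. Then $r\ge0$ at each of $1,-u,-v,w$, and $r=0$ at $1,-a,-b$. Since

$$(1+a)(1+b)-(1+u)(1+v)=(a-u)(v-a)\ge0,$$

it follows that

$$\mathsf Er(W)\ge\frac{r(w)}{(1+u)(1+v)}\ge\frac{r(w)}{(1+a)(1+b)}=\mathsf Er(W').$$

On the other hand, $\mathsf Ep(W)=\mathsf Ep(W')$, because $W$ and $W'$ have the same mean and variance. As $f=p-r$, the lemma follows. □

*Proof of Theorem 2.1.* For $0\le i\le n$, let

$$f_i(x):=\mathsf Ef\Big(x+\sum_{j=i+1}^nd_j\xi_{v_j}\Big).$$

Then $f_i\in\mathcal G$ and $f_n=f$. Apply Lemma 3.2 to the conditional distribution of $X_i/d_i$ given $H_{\le i-1}$ and to the function $x\mapsto f_i(S_{i-1}+d_ix)$. This gives

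$$\mathsf E\big(f_i(S_i)\mid H_{\le i-1}\big)\le f_{i-1}(S_{i-1})\quad\text{a.s.},\qquad i=1,\dots,n.$$

Hence $\mathsf Ef(S_n)\le\mathsf Ef_0(S_0)\le f_0(0)$, which is (2.2).

Now let $d_i\equiv d$. If the $v_i$ are not all equal to their average $\bar v$, choose $i,j$ with $v_i<\bar v<v_j$. Replace this pair by $\bar v$ and $v_i+v_j-\bar v$, both of which lie in $[v_i,v_j]$. By Lemma 3.3, applied conditionally on the other summands, the left-hand side of (2.3) does not decrease. The average is unchanged, and the number of parameters equal to $\bar v$ increases. After at most $n$ such steps all the parameters equal $\bar v$, which proves (2.3). □

*Proof of Theorem 2.2.* Let $U$ be uniform on $(0,h)$ and independent of $T_n$. The tail function of $T_n+U$ agrees with that of $T_n$ on $nd+h\mathbb Z$ and is affine between neighboring lattice points. So $\eta:=T_n+U-\frac h2$ satisfies

$$\mathsf P(\eta\ge x)=\mathsf P^{\mathsf{Lin}}\big(T_n\ge x+\tfrac h2\big)\le\mathsf P^{\mathsf{Lin,LC}}\big(T_n\ge x+\tfrac h2\big)=:G(x).$$

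By Theorem 2.1 and Jensen's inequality,

$$\mathsf E(S_n-t)_+^2\le\mathsf E(T_n-t)_+^2\le\mathsf E(\eta-t)_+^2\quad\forall t\in\mathbb R.\tag{3.1}$$

Since $S_n\le nd$ a.s., we may assume that $y\le nd$. The concave function $\ln G$ is finite on $(-\infty,nd+\frac h2)$, so it has a supporting line at $y$. Thus, for some real $\lambda$,

$$\mathsf P(\eta\ge x)\le G(y)\,e^{-\lambda(x-y)}\quad\forall x\in\mathbb R.\tag{3.2}$$

If $\lambda\le0$, then letting $x\to-\infty$ gives $G(y)\ge1$, and (2.4) is trivial. Otherwise put $t:=y-2/\lambda$. By Markov's inequality, (3.1) and (3.2),

$$\begin{aligned}\mathsf P(S_n\ge y)&\le\frac{\lambda^2}4\,\mathsf E(\eta-t)_+^2=\frac{\lambda^2}2\int_0^\infty z\,\mathsf P(\eta\ge t+z)\,\mathrm dz\\&\le\frac{\lambda^2}2\,G(y)\int_0^\infty z\,e^{2-\lambda z}\,\mathrm dz=\frac{e^2}2\,G(y).\end{aligned}$$

This is (2.4). □

## References

[1] Bennett, G. (1962). Probability inequalities for the sum of independent random variables. *J. Amer. Statist. Assoc.* **57**, 33–45.

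[2] Bentkus, V. (2004). On Hoeffding's inequalities. *Ann. Probab.* **32**, 1650–1673. arXiv:math/0410159.

[3] Bentkus, V. and Juškevičius, T. (2008). Bounds for tail probabilities of martingales using skewness and kurtosis. *Lith. Math. J.* **48**. arXiv:1111.6358.

[4] Bentkus, V., Kalosha, N. and van Zuijlen, M. (2006). On domination of tail probabilities of (super)martingales: explicit bounds. *Lith. Math. J.* **46**, 1–43.

[5] Eaton, M. L. (1970). A note on symmetric Bernoulli random variables. *Ann. Math. Statist.* **41**, 1223–1226.

[6] Hardy, G. H., Littlewood, J. E. and Pólya, G. (1952). *Inequalities*, 2nd ed. Cambridge University Press.

[7] Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* **58**, 13–30.

[8] Karlin, S. and Novikoff, A. (1963). Generalized convex inequalities. *Pacific J. Math.* **13**, 1251–1279.

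[9] Pinelis, I. (1998). Optimal tail comparison based on comparison of moments. In *High Dimensional Probability (Oberwolfach, 1996)*, Progr. Probab. **43**, 297–314. Birkhäuser.

[10] Pinelis, I. (1999). Fractional sums and integrals of $r$-concave tails and applications to comparison probability inequalities. In *Advances in Stochastic Inequalities*, Contemp. Math. **234**, 149–168. Amer. Math. Soc.

[11] Pinelis, I. (2006). Binomial upper bounds on generalized moments and tail probabilities of (super)martingales with differences bounded from above. In *High Dimensional Probability*, IMS Lecture Notes Monogr. Ser. **51**, 33–52. arXiv:math/0512301.
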